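\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ok}{\mathcal{O}_K}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gotha}{\mathfrak a}
\newcommand{\gothp}{\mathfrak p}
\newcommand{\gothm}{\mathfrak m}
\newcommand{\gothn}{\mathfrak n}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Twisted $p$-adic $L$-functions and Crossings of Hida Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Overview}

Kramer-Miller \cite{KM} showed that the intersection multiplicity of two
components of a Hida family can be read off from the Taylor expansions of their
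twisted $p$-adic $L$-functions. In this article we give a short proof of his
theorem, which also removes its hypothesis on the weight. We show that the
twisted $L$-functions span the Hecke algebra topologically. They therefore
separate two components to the same order as arbitrary functions do.

\subsection{Special values and linear forms on the Hecke algebra}

Stevens \cite[Theorem 2.1]{Stevens} proved that cohomology classes on a modular
curve are detected by their twisted special values. Vatsal \cite{Vat} proved that
congruences between eigenforms are inherited by their special values, and
\cite{KM} uses Stevens' method to obtain a converse. We apply that method to the
whole tower of modular curves rather than to one eigenform at a time.

Fix a prime $p>3$, an integer $N\geq 1$ prime to $p$, and a finite extension
$K\subset\Qpbar$ of $\Q_p$. Let $\T$ be the localization of Hida's ordinary
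cuspidal Hecke algebra of tame level $N$ over $\Ok$ at a maximal ideal $\gothm$.
As in \cite[\S 4.2]{KM}, the residual representation at $\gothm$ is assumed to be
irreducible and $p$-distinguished. Each primitive Dirichlet character $\chi$ has a
one variable $p$-adic $L$-function $L_p(\chi)\in\T\otimes_{\Ok}\Qpbar$, whose
definition is recalled in Section \ref{Lfunctions}. We evaluate an $\Ok$-linear
map from $\T$ to a $\Qpbar$-vector space on $L_p(\chi)$ by extending it
$\Qpbar$-linearly. Let $\X$ be the set of primitive characters of conductor $q$
or $pq$, where $q$ runs over the primes congruent to $-1$ modulo $Np$.

\begin{theorem}\label{span}
For every continuous $\Ok$-linear map $\lambda:\T\to\Qpbar$ we have
\[ \sup_{\chi\in\X}|\lambda(L_p(\chi))|_p=\sup_{h\in\T}|\lambda(h)|_p. \]
In particular, if $\lambda\neq0$ then $\lambda(L_p(\chi))\neq 0$ for some
$\chi\in\X$.
\end{theorem}

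When $\lambda$ is the difference of two systems of Hecke eigenvalues, this says
that two eigenforms in the family are exactly as congruent as their $p$-adic
$L$-values (compare \cite[Theorem 3.5]{KM}). We will take $\lambda$ to be a
Taylor coefficient instead.

\subsection{Crossing components}

Let $\Lambda=\Ok[[T]]$ and let $\pi:\Spec(\T)\to\Spec(\Lambda)$ be the weight map.
The components of the rigid fiber $\Spec(\T)^{rig}$ correspond to the minimal
primes of $\T$. Suppose that a component $C$ is \'etale over the weight space at a
point $x$, and put $t=T-T(x)$. Then the restriction of $L_p(\chi)$ to $C$ has a
Taylor expansion $f_{x,\chi,C}\in\Qpbar[[t]]$. The main result is the following.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{KM}}]\label{crossing}
Let $C_1$ and $C_2$ be distinct components of $\Spec(\T)^{rig}$ that meet at $x$
with intersection multiplicity $I$, and suppose that each is \'etale over the
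weight space at $x$. Then
\[ f_{x,\chi,C_1}\equiv f_{x,\chi,C_2} \pmod{t^I} \]
for every $\chi$, and there is a $\chi\in\X$ for which the coefficients of $t^I$
in these two series differ.
\end{theorem}

The proof in \cite{KM} first establishes the converse to Vatsal's theorem, using
modular symbols of arbitrary weight and congruence modules. It then builds formal
models of small neighborhoods of $x$, translates congruences into distances on
these models, and compares valuations along a sequence of classical weights
tending to $\pi(x)$. For this reason $\pi(x)$ is required there to be a limit of
classical weights. The abstract of the journal version \cite{KM2} describes the
same strategy of interpolating congruences. Our references follow the numbering
of \cite{KM}.

We need none of these steps. Theorem \ref{span} follows from one computation with
$2\times2$ matrices and Fourier inversion on $(\Z/pq\Z)^\times$. Theorem
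\ref{crossing} is the case where $\lambda(h)$ is the difference between the
coefficients of $t^I$ in the two expansions of $h$.

\subsection{Ramified points}

Another choice of $\lambda$ gives the ramification theorem of \cite{KM}.

\begin{theorem}[cf.\ {\cite[Theorem 1.3]{KM}}]\label{ramification}
Let $x$ be a regular point of a component $C$, with ramification index $e$ over
the weight space. Then $\frac{d}{dT}\big(L_p(\chi)|_C\big)$ has order at least
$1-e$ at $x$ for every $\chi$, with equality for some $\chi\in\X$. Thus a pole
occurs for some twist exactly when $x$ is ramified, and the largest order of such
a pole is $e-1$.
\end{theorem}

\subsection{Further Remarks}

Beyond the facts needed to define $L_p(\chi)$ and standard commutative algebra, we
use only Manin's description of the homology of a modular curve and Dirichlet's
theorem on primes in progressions. The idea of moving a modular symbol to one with
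prime denominator and then summing over characters comes from \cite{Stevens}, and
a form of it appears in \cite[Lemmas 3.1 and 3.2]{KM}. Our Lemma \ref{paths} is a
variant with denominators $pq$, chosen so that a single set of symbols serves at
every level $Np^r$. Generation of homology by special modular symbols has also been
used to study nonvanishing and $\mu$-invariants; see \cite{Kwon}, \cite{HY}, and
the work of Sun and Kim--Sun discussed there. What we add is the use of such a
statement on $\T$ itself, where it applies directly to Taylor coefficients.

\section{Modular Symbols}

In this section we find convenient representatives for the homology of
$X_r:=X_1(Np^r)$. For cusps $\alpha,\beta\in\mathbb{P}^1(\Q)$, let
$\{\alpha,\beta\}\in H_1(X_r,\text{cusps};\Z)$ be the class of a path from $\alpha$
to $\beta$ in the upper half plane. By \cite[Proposition 1.4]{Manin}, the map
\[ \Gamma_1(Np^r)\to H_1(X_r,\Z),\qquad
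\gamma\mapsto[\gamma]:=\{\alpha,\gamma\alpha\}, \]
is a surjective homomorphism that does not depend on $\alpha$. In particular
$[\gamma]=0$ when $\gamma$ fixes a cusp.

\begin{definition}
A pair of integers $(a,q)$ is admissible if $q$ is a prime,
$q\equiv-1\pmod{Np}$, $a\equiv1\pmod p$, and $q\nmid a$.
\end{definition}

\begin{lemma}\label{paths}
Let $r\geq2$. Every class in $H_1(X_r,\Z)$ equals
$\{\frac1{pq},\frac a{pq}\}$ for some admissible pair $(a,q)$.
\end{lemma}

\begin{proof}
Write the class as $[\gamma]$ and put $n=Np^{r-1}$, a multiple of $Np$. As
$\gamma\in\Gamma_1(pn)$, we have
\[ \gamma\binom{1}{-p}=\binom{a}{pm}\quad\text{with}\quad a\equiv1\pmod p,\quad
m\equiv-1\pmod n,\quad \gcd(a,m)=1. \]
Then $na$ is nonzero and prime to $m$, so Dirichlet's theorem gives a prime
$q=m+kna$ with $k\in\Z$. The pair $(a,q)$ is admissible, and $q=jn-1$ for some
$j\in\Z$. The matrix
$u=\left(\begin{smallmatrix}1&0\\pn&1\end{smallmatrix}\right)\in\Gamma_1(pn)$ fixes
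the cusp $0$, so $[u]=0$. Moreover
\[ u^k\gamma u^{-j}\binom{1}{pq}=u^k\gamma\binom{1}{-p}
=u^k\binom{a}{pm}=\binom{a}{pq}. \]
Hence $[\gamma]=[u^k\gamma u^{-j}]=\{\frac1{pq},\frac a{pq}\}$.
\end{proof}

\section{$p$-adic $L$-functions and the Hecke algebra}\label{Lfunctions}

In this section we recall the construction of $L_p(\chi)$ and prove Theorem
\ref{span}.

\subsection{The one variable $p$-adic $L$-function}

The construction rests on the following facts. The first is due to Hida
\cite{Hida}. For the other two, which use our hypotheses on $\gothm$, see
\cite[\S3]{EPW}.
\begin{itemize}
\item The local ring $\T$ is finite and free over $\Lambda$, hence compact for
its $\gothm$-adic topology, and $U_p\in\T^\times$.
\item The direct summand $H_r:=H_1(X_r,\Ok)^{ord}_\gothm$ of $H_1(X_r,\Ok)$ maps
isomorphically to the corresponding summand of $H_1(X_r,\text{cusps};\Ok)$.
\item Let $H=\varprojlim H_r$, the limit being taken along the natural
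projections. The two eigenspaces $H^\pm$ of the involution $z\mapsto-\overline z$
are free of rank one over $\T$.
\end{itemize}

By the second fact, each symbol $\{\alpha,\beta\}$ defines an element of $H$. Fix
isomorphisms of $\T$-modules $H^\pm\cong\T$, which amounts to choosing periods,
and let
\[ \theta:H=H^+\oplus H^-\to\T \]
be their sum. Give $H$ the inverse limit topology. The inverse isomorphisms
$\T\to H^\pm$ are continuous, because a power of $\gothm$ kills each finite module
$H_r/p^iH_r$. So $\T^2\to H$ is a continuous bijection of compact Hausdorff spaces,
hence a homeomorphism, and $\theta$ is a continuous surjection.

For $M$ prime to $p$, let $\mu_M$ be the $\T$-valued measure on
$\Z_p^\times\times(\Z/M\Z)^\times$ that gives the class of $b$ modulo $p^sM$ the
value $U_p^{-s}\theta\{\frac b{p^sM},\infty\}$ for $s\geq1$. Following
\cite[\S\S4.2--4.3]{KM}, if the conductor of $\chi$ has prime-to-$p$ part $M$ we
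set
\[ L_p(\chi)=\int\chi\,d\mu_M. \]
Thus if $\chi$ has conductor $q$ or $pq$ for a prime $q\neq p$, then
\begin{equation}\label{Lformula}
L_p(\chi)=\sum_{b\in(\Z/pq\Z)^\times}\chi(b)\,
U_p^{-1}\theta\Big\{\frac b{pq},\infty\Big\}.
\end{equation}

\subsection{Proof of Theorem \ref{span}}

Let $c=\sup_{\chi\in\X}|\lambda(L_p(\chi))|_p$. By \eqref{Lformula} we have
$c\leq\sup_h|\lambda(h)|_p$.

For the other inequality, let $(a,q)$ be admissible. Apply Fourier inversion to
the function $b\mapsto U_p^{-1}\theta\{\frac b{pq},\infty\}$ on $(\Z/pq\Z)^\times$,
and subtract its value at $a$ from its value at $1$. The characters of conductor
$1$ or $p$ drop out, since they are trivial on $a$. By \eqref{Lformula} we are left
with
\begin{equation}\label{inversion}
U_p^{-1}\theta\Big\{\frac1{pq},\frac a{pq}\Big\}
=\frac1{(p-1)(q-1)}\sum_{\operatorname{cond}(\chi)\in\{q,\,pq\}}
\big(1-\chi(a)^{-1}\big)L_p(\chi).
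\end{equation}
The denominator is a $p$-adic unit, as $q\equiv-1\pmod p$. Therefore the closed
$\Ok$-submodule
\[ S=\{\xi\in H:\ |\lambda(U_p^{-1}\theta(\xi))|_p\leq c\} \]
contains $\{\frac1{pq},\frac a{pq}\}$ for every admissible pair. By Lemma
\ref{paths}, $S$ maps onto $H_r$ for every $r\geq2$. So $S$ is dense as well as
closed, and $S=H$. Since $U_p^{-1}\theta$ maps $H$ onto $\T$, we get
$|\lambda(h)|_p\leq c$ for all $h\in\T$. \qed

\section{Local Rings and Taylor Expansions}\label{local}

In this section we restate Theorem \ref{span} at a point. A point $x$ of
$\Spec(\T)^{rig}$ is a maximal ideal $\gothp$ of $\T[1/p]$, and its completed local
ring $(R,\gothn)$ is the completion of $\T[1/p]$ at $\gothp$
\cite[Lemma 7.1.9]{dJ}. The residue field $E$ is finite over $K$, and we fix a
$K$-embedding $E\subset\Qpbar$. The prime $\gothp\cap\Lambda$ is generated by the
minimal polynomial $P$ of $T(x)$ over $K$, which is distinguished.

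\begin{lemma}\label{jets}
Let $\lambda:R\to\Qpbar$ be a nonzero $K$-linear map that vanishes on some power
$\gothn^j$. Then $\lambda(L_p(\chi))\neq0$ for some $\chi\in\X$.
\end{lemma}

\begin{proof}
Let $B$ be the image of $\T$ in $R/\gothn^j=\T[1/p]/\gothp^j$. It spans
$R/\gothn^j$ over $K$, so $\lambda|_\T\neq0$. It is finite over $\Lambda/P^j$ and
hence over $\Ok$. So $\lambda$ is bounded on $B$, and each $B/p^iB$ is finite,
hence killed by a power of $\gothm$. Thus $\lambda|_\T$ is continuous, and Theorem
\ref{span} applies.
\end{proof}

By Hensel's lemma $E$ lifts uniquely to a subfield of $R$ containing $K$. The
element $t=T-T(x)\in\gothn$ then makes $R$ an $E[[t]]$-algebra. Since $P$ is
separable, $P(T)$ is $t$ times a unit.

Let $C$ be a component through $x$, with minimal prime $\gotha$. Its completed
local ring at $x$ is $R/\gotha R$. If $C$ is \'etale over the weight space at $x$,
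this is a discrete valuation ring with uniformizer $P(T)$, so it equals $E[[t]]$.
Taylor expansion along $C$ is then the quotient map
\[ \phi_C:R\to R/\gotha R=E[[t]], \]
a local homomorphism of $E[[t]]$-algebras, and $f_{x,\chi,C}=\phi_C(L_p(\chi))$.

\section{Crossing components}

Let $C_1$, $C_2$ and $x$ be as in Theorem \ref{crossing}. Write $\gotha_i$ for the
minimal prime of $C_i$ and $\phi_i$ for $\phi_{C_i}$. The intersection multiplicity
$I$ is the length of $\T/(\gotha_1+\gotha_2)$ localized at $x$. This length is
finite and is unchanged by completion, so
\[ I=\dim_E R/(\gotha_1R+\gotha_2R)=\dim_E R/(\ker\phi_1+\ker\phi_2). \]

\subsection{Proof of Theorem \ref{crossing}}

The map $\phi_1$ identifies $R/(\ker\phi_1+\ker\phi_2)$ with
$E[[t]]/\phi_1(\ker\phi_2)$, so the ideal $\phi_1(\ker\phi_2)$ is $t^IE[[t]]$. Now
$R=E[[t]]\oplus\ker\phi_2$, and $\phi_1-\phi_2$ vanishes on the first summand and
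agrees with $\phi_1$ on the second. Hence
\begin{equation}\label{image}
(\phi_1-\phi_2)(R)=\phi_1(\ker\phi_2)=t^IE[[t]].
\end{equation}
This gives $f_{x,\chi,C_1}\equiv f_{x,\chi,C_2}\pmod{t^I}$ for every $\chi$.

For $h\in R$, let $\lambda(h)$ be the coefficient of $t^I$ in
$\phi_1(h)-\phi_2(h)$. This map is nonzero by \eqref{image}, and it vanishes on
$\gothn^{I+1}$ because both $\phi_i$ are local. By Lemma \ref{jets} there is a
$\chi\in\X$ with $\lambda(L_p(\chi))\neq0$. For this $\chi$ the coefficients of
$t^I$ in $f_{x,\chi,C_1}$ and $f_{x,\chi,C_2}$ differ. \qed

\subsection{Some variants}

The following remarks are not needed above. They show that the result is
insensitive to the usual choices of normalization.

\begin{remark}[Signs]
The parity of $\chi$ may be prescribed in all three theorems. Indeed, the composite
of $\theta$ with the projection onto $H^\pm$ is still a continuous surjection.
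Using it in place of $\theta$ leaves $L_p(\chi)$ unchanged when $\chi(-1)=\pm1$,
and replaces it by zero otherwise.
\end{remark}

\begin{remark}[Periods]
Rescaling the periods on one component cannot improve the agreement. For any
$v\in\Qpbar[[t]]$, the coefficient of $t^I$ in $\phi_1-v\phi_2$ is nonzero on
$\ker\phi_2$ by \eqref{image}. So Lemma \ref{jets} gives a $\chi$ with
$f_{x,\chi,C_1}\not\equiv vf_{x,\chi,C_2}\pmod{t^{I+1}}$. Likewise, if
$x_1,x_2:\T\to\Qpbar$ are distinct continuous $\Ok$-algebra homomorphisms and
$v\in\Qpbar$, then $x_1-vx_2\neq0$, so $x_1(L_p(\chi))\neq vx_2(L_p(\chi))$ for some
$\chi$. The $L$-values thus also decide whether two components meet at all.
\end{remark}

\begin{remark}[The Euler factor at $p$]
If we drop the condition $\chi\in\X$, the character in Theorem \ref{crossing} may
be taken ramified at $p$, so that its interpolation formula has no Euler factor at
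$p$. Take $\lambda$ and $\chi$ as in the proof, with $\chi$ of conductor $q$ or
$pq$. The measure $\lambda\circ\mu_q$ is bounded. So there is a bounded power
series $G$ over a finite extension of $K$ with
$\lambda(L_p(\chi\psi))=G(\psi(1+p)-1)$ for all $\psi$ of $p$-power order and
conductor. As $G(0)\neq0$, the series $G$ has finitely many zeros in the open unit
disc, and $\chi\psi$ works for all but finitely many $\psi$.
\end{remark}

\section{Ramified points}

In this section we prove Theorem \ref{ramification}, with the notation of Section
\ref{local}.

\begin{proof}[Proof of Theorem \ref{ramification}]
As $C$ is regular at $x$, we may write $R/\gotha R=E[[y]]$, and $t$ is $y^e$ times a
unit. Since $E$ has characteristic zero, $dt/dy$ has order $e-1$. By the chain rule
\[ \frac{d}{dT}\big(L_p(\chi)|_C\big)
=\Big(\frac{dt}{dy}\Big)^{-1}\frac{d}{dy}\big(L_p(\chi)|_C\big). \]
This has order at least $1-e$, with equality exactly when the coefficient of $y$ in
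$L_p(\chi)|_C$ is nonzero. Taking the coefficient of $y$ is a nonzero $K$-linear map
on $R$ that vanishes on $\gothn^2$. By Lemma \ref{jets}, equality holds for some
$\chi\in\X$.
\end{proof}

\end{document}
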